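\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Drain}{\textnormal{\textsc{Drain}}}
\newcommand{\Push}{\textnormal{\textsc{Push}}}

\begin{document}

\title{A short proof of the $O(n^{1.5}\log n)$ bound for multiple-source
single-sink maximum flow in directed planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klein and Mozes, and independently Borradaile and Wulff-Nilsen, showed
that a maximum flow from many sources to one sink in a directed planar
graph can be found in $O(n^{1.5}\log n)$ time. We give a simpler proof.
The algorithm contracts a cycle separator into an additional sink,
recurses once on each side, and forwards the excess left on the
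separator. Its running time is bounded by summing one series.
\end{abstract}

\section{Introduction}

Planar networks have been a part of flow theory since the work of Ford
and Fulkerson~\cite{FF56}. With one source and one sink, a maximum flow
in a directed planar graph can be found in $O(n\log n)$ time by the
algorithm of Borradaile and Klein~\cite{BK09}. Miller and
Naor~\cite{MN95} drew attention to the case of many sources, where the
usual device of a super-source can make the graph nonplanar.

The first subquadratic strongly polynomial bound for this case,
$O(n^{1.5}\log n)$, is due to Klein and Mozes~\cite{KM10} and to
Borradaile and Wulff-Nilsen~\cite{BW10}. Nussbaum~\cite{N10} and
Mozes~\cite{M10} used it as a subroutine to handle many sinks as well.
These five authors then gave an $O(n\log^3 n)$ algorithm for many sources
and many sinks~\cite{BKMNW}, which Gawrychowski and Karczmarz~\cite{GK18}
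sped up by a factor of $(\log\log n)^2$. A different method of Klein and
Mozes~\cite{KM11} is fast when the diameter is small.

The algorithms of~\cite{KM10,BW10,BKMNW} recurse on cycle separators, as
Johnson and Venkatesan~\cite{JV82} did for a single source. All three
face the same obstacle: the separator becomes a new terminal of the
subproblems, so terminals accumulate. Each has a mechanism that keeps
their number constant.
\begin{itemize}
\item In~\cite{KM10} every call has one sink. A call peels off a sequence
of possibly crossing separators, and solves each piece once for each of
its boundary cycles. The repeated calls are paid for by a charging
argument and two numerical convexity estimates.
\item In~\cite{BW10}, the proof closest to ours, every call has
constantly many sinks. This requires an $r$-division~\cite{F87} whose
pieces have a bounded number of holes~\cite{FR06}, and a count of the
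boundary nodes duplicated by the recursion.
\item In~\cite{BKMNW} a call has at most six contracted separators, which
is arranged by alternating between two weightings of the nodes. The
near-linear bound also uses pseudoflows, dual shortest paths and data
structures for Monge matrices.
\end{itemize}

\paragraph{New proof}
We show that no such mechanism is needed for the theorem
of~\cite{KM10,BW10}.

\begin{theorem}\label{thm:main}
Given an $n$-node directed planar graph with nonnegative real arc
capacities, a set of sources and a sink, a maximum flow from the sources
to the sink can be computed in $O(n^{1.5}\log n)$ time.
\end{theorem}

As in~\cite{KM10}, the bound counts arithmetic operations and comparisons,
does not depend on the capacities, and also holds when the sources have
limited supplies.

The idea is to let the sinks accumulate. A call at depth $d$ has at most
$d+1$ of them, which multiplies its cost by $d+1$. Apart from this factor
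the total cost at depth $d$ decays geometrically, so the factor does no
harm. One unweighted separator per call is therefore enough. Since the
separator is contracted, the two subproblems together are no larger than
their parent, and there are no holes or duplicated boundaries to track.

This observation, and the shorter algorithm and analysis it allows, are
our contribution. The individual steps are known. Sending a preflow to a
separator and forwarding it one node at a time comes
from~\cite{KM10,BW10}. The double loop over sources and sinks comes
from~\cite{MN95,BW10}, and contracting the separator into a terminal comes
from~\cite{BKMNW}. Besides textbook facts, we use the same three tools
as~\cite{KM10} and~\cite{BW10}: planar maximum $st$-flow, cycle
separators, and cancellation of flow cycles. Each is stated where it is
used.

\subsection{Organization}
Section~\ref{sec:prel} fixes notation and states the first two tools.
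Section~\ref{sec:algo} computes a maximum preflow.
Section~\ref{sec:convert} recalls the standard passage from a preflow to
a flow.

\section{Preliminaries}\label{sec:prel}

\subsection{Planar Graphs}
Graphs are directed and have no self-loops. The \emph{size} of a graph is
its number of nodes plus its number of arcs. The input graph has no
parallel arcs, so its size is $O(n)$. The graphs we derive from it may
have parallel arcs. When a subroutine needs a planar embedding, one is
computed in linear time~\cite{HT74}.

\subsection{Flow}
Each arc $a$ has a capacity $c(a)\ge0$, and each node $v$ has a supply
$\sigma(v)\ge0$. For a function $f$ on the arcs, the \emph{excess} of $v$
is
\[
 e_f(v)=\sigma(v)+\sum_{a\text{ enters }v}f(a)-\sum_{a\text{ leaves }v}f(a).
\]
We call $f$ a \emph{preflow} if $0\le f\le c$ and no excess is negative.
Given a sink $t$ with $\sigma(t)=0$, the \emph{value} of a preflow $f$ is
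$e_f(t)$. It is a \emph{flow} if $e_f(v)\le\sigma(v)$ for all $v\ne t$, so
that the net outflow of each such $v$ lies between $0$ and $\sigma(v)$.
For Theorem~\ref{thm:main}, a node that is not a source has supply zero,
and an unlimited source has as its supply the total capacity of its
outgoing arcs.

For each arc $a=uv$, the \emph{residual graph} of a preflow $f$ has an arc
$uv$ of capacity $c(a)-f(a)$ if $f(a)<c(a)$, and an arc $vu$ of capacity
$f(a)$ if $f(a)>0$. Let $R_f(u)$ be the set of nodes reachable from $u$ in
the residual graph, including $u$. We omit the subscript $f$ for the
current preflow.

\subsubsection*{Single-source limited max flow}
Borradaile and Klein~\cite{BK09} find a maximum flow from one source to
one sink in a directed planar graph of size $N$ in $O(N\log N)$ time.
(Parallel arcs can be merged for the duration of the computation.)

For nodes $v\neq t$, the operation $\Push(v,t)$ finds a $v$-to-$t$ flow in
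the residual graph whose value is largest subject to being at most $e(v)$,
and augments the current preflow by it. As in~\cite{KM10,BW10}, this takes
one call to~\cite{BK09}, from a new degree-one node joined to $v$ by an
arc of capacity $e(v)$. The result is a preflow in which some excess has
moved from $v$ to $t$ and all other excesses are unchanged. By maximality,
\begin{equation}\label{eq:push}
 \text{immediately after $\Push(v,t)$, either $e(v)=0$ or $t\notin R(v)$.}
\end{equation}

\subsection{Separators for Planar Graphs}
Miller's theorem~\cite{Miller86} says that a two-connected triangulated
plane graph on $n$ nodes has a simple cycle of at most $\sqrt{8n}$ nodes
with at most $2n/3$ nodes strictly on each side, and that such a cycle can
be found in linear time. We need only the following consequence.

\begin{lemma}\label{lem:sep}
The nodes of a planar graph $G$ with $n\ge3$ nodes can be partitioned in
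linear time into sets $A,B,C$ such that $|A|,|B|\le 2n/3$ and
$2\le|C|\le\sqrt{8n}$, there is no arc between $A$ and $B$, and
identifying the nodes of $C$ leaves a planar graph.
\end{lemma}
\begin{proof}
Triangulate the simple undirected graph underlying $G$. Let $C$ be the
node set of Miller's cycle, and let $A$ and $B$ be its two sides. The set
$C$ is connected in the triangulation, so identifying its nodes is a
sequence of edge contractions and preserves planarity. Now discard the
added edges.
\end{proof}

\section{The Algorithm}\label{sec:algo}

The recursion works with a set $T$ of sinks.

\begin{definition}[Settled node]
A node $u\notin T$ is \emph{settled} if $e(u)=0$ or
$R(u)\cap T=\emptyset$.
\end{definition}

\begin{itemize}
\item \emph{Input:} a planar graph $G$ on node set $V$, with capacities
and supplies, and a nonempty set $T\subseteq V$.
\item \emph{Output:} a preflow in which every node outside $T$ is settled.
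\end{itemize}

Given a partition $A,B,C$ as in Lemma~\ref{lem:sep} and a side
$X\in\{A,B\}$, define a graph $G_X$ as follows. Its nodes are those of $X$
and a new node $z$, which stands for $C$. Its arcs are the arcs of $G$
\emph{whose tail is in $X$}, with every head in $C$ replaced by $z$.
Capacities and supplies are inherited, and $\sigma(z)=0$. By
Lemma~\ref{lem:sep}, $G_X$ is planar. No arc of $G$ is used in both $G_A$
and $G_B$.

\begin{algorithm}[ht]
\caption{$\Drain(G,T)$}\label{alg:drain}
\begin{algorithmic}[1]
\STATE $f:=0$ and $C:=V$
\IF{$|V|>12$}
  \STATE $(A,B,C):=$ a partition of $V$ given by Lemma~\ref{lem:sep}
  \FOR{$X\in\{A,B\}$}
    \STATE on the arcs of $G_X$, set $f:=\Drain(G_X,\,(T\cap X)\cup\{z\})$
  \ENDFOR
\ENDIF
\FOR{$v\in C\setminus T$}\label{line:loop}
  \FOR{$t\in T$}
    \STATE $\Push(v,t)$ in $G$
  \ENDFOR
\ENDFOR
\RETURN $f$
\end{algorithmic}
\end{algorithm}

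To solve the original problem, run $\Drain(G,\{t\})$ and convert the
result into a flow as in Section~\ref{sec:convert}.

\subsection{Correctness of Algorithm~\ref{alg:drain}}

The first lemma is a form of the familiar fact that saturated cuts stay
saturated; compare~\cite{BW10,N10,M10}.

\begin{lemma}\label{lem:reach}
If $u=v$ or $t\notin R(u)$, then $\Push(v,t)$ adds no node to $R(u)$.
\end{lemma}
\begin{proof}
Let $Z$ be the set $R(u)$ before the push, and let $g$ be the flow pushed.
Since $v\in Z$ or $t\notin Z$, the flow $g$ sends at least as much out of
$Z$ as into $Z$. It sends nothing out, because no residual arc leaves $Z$.
So $f$ does not change on any arc between $Z$ and its complement, and
still no residual arc leaves $Z$.
\end{proof}

\begin{lemma}\label{lem:settled}
$\Drain(G,T)$ returns a preflow in which every node outside $T$ is
settled.
\end{lemma}
\begin{proof}
We use induction on $|V|$. We first show that, on reaching
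Line~\ref{line:loop}, $f$ is a preflow and every node outside $C\cup T$ is
settled. This is trivial if $|V|\le12$. Otherwise $G_A$ and $G_B$ have
fewer nodes than $G$, so the induction hypothesis applies to them. Arcs
with tail in $C$ carry no flow. Hence the nodes of $C$ have nonnegative
excess, and a node of a side $X$ has the same excess in $G$ as in $G_X$.
Thus $f$ is a preflow.

Suppose that $u\in X\setminus T$ has a residual path to $T$, and stop the
path at its first node in $C\cup T$. All earlier nodes lie in $X$. Each
step therefore follows an arc with tail in $X$, or reverses a
flow-carrying arc with head in $X$. Both kinds of arc belong to $G_X$. So
$u$ has a residual path in $G_X$ to $(T\cap X)\cup\{z\}$, and $e(u)=0$ by
induction. Thus $u$ is settled.

Now consider the loop. An operation $\Push(v,t)$ keeps every settled node
$u\ne v$ settled: it does not change $e(u)$, and if $R(u)$ is disjoint
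from $T$ then it remains so by Lemma~\ref{lem:reach}. It remains to see
that $v$ is settled at the end of its own iteration. During that iteration
$e(v)$ does not grow, and by Lemma~\ref{lem:reach} neither does $R(v)$. So
if $e(v)>0$ at the end, then by~\eqref{eq:push} each $t\in T$ was outside
$R(v)$ after $\Push(v,t)$, and has stayed outside.
\end{proof}

\begin{proof}[Proof of correctness in Theorem~\ref{thm:main}]
Let $f=\Drain(G,\{t\})$ and $W=\{u: t\in R_f(u)\}$. Every preflow $g$
satisfies
\[
 e_g(t)\;\le\;\sum_{u\in W}e_g(u)
       \;\le\;\sum_{u\in W}\sigma(u)+\sum_{a\text{ enters }W}c(a).
\]
For $g=f$ the first inequality is tight by Lemma~\ref{lem:settled}. The
second is tight because no residual arc enters $W$, so $f$ saturates the
arcs entering $W$ and vanishes on the arcs leaving $W$. Hence $f$ is a
preflow of maximum value, and Section~\ref{sec:convert} turns it into a
maximum flow.
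\end{proof}

\subsection{Running Time of Algorithm~\ref{alg:drain}}

\begin{proof}[Proof of the running time in Theorem~\ref{thm:main}]
Compare a call on $p>12$ nodes with its two children. Each child has at
most one more sink than its parent, and at most $2p/3+1\le 3p/4$ nodes.
The children share no arc, and together they have $p-|C|+2\le p$ nodes. It
follows that, at depth $d\ge0$ of the recursion,
\begin{itemize}
\item each call has at most $d+1$ sinks and at most $(3/4)^d n$ nodes, and
\item the graphs of all the calls have total size $O(n)$.
\end{itemize}
A call on $p$ nodes has $|C|\le4\sqrt p$, even when $p\le12$. So a call at
depth $d$ makes at most $4(d+1)(3/4)^{d/2}\sqrt n$ pushes. If its graph
has size $N$, each push takes $O(N\log n)$ time, and its other
nonrecursive work takes $O(N)$ time. Summing over the calls at each depth,
and then over all depths, gives
\[
 O\Bigl(n^{1.5}\log n\,\sum_{d\ge0}(d+1)(3/4)^{d/2}\Bigr)
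 =O(n^{1.5}\log n).
\]
The conversion in Section~\ref{sec:convert} adds $O(n\log n)$.
\end{proof}

\section{Converting the preflow into a maximum flow}\label{sec:convert}

This step is standard (see~\cite{JV82,KM10,BW10}) and does not use
planarity. Sleator and Tarjan~\cite{ST83} show that, given an $st$-flow in
a graph of size $N$, one can in $O(N\log N)$ time reduce flow around
cycles until the arcs with positive flow form an acyclic graph. To apply
this to a maximum preflow $f$, temporarily add a source that provides each
positive net outflow and a sink that absorbs each positive net inflow. The
added arcs lie on no cycle, so $f$ becomes acyclic and no excess changes.

Next, visit the nodes $v\ne t$ in reverse topological order of the arcs
with positive flow. If more flow enters $v$ than leaves it, lower the flow
on entering arcs until the two amounts agree. This sets $e(v)=\sigma(v)$.
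Its only other effect on the excesses is to raise them at $t$ or at nodes
not yet visited. So $f$ remains a preflow, its value does not decrease,
and at the end $e(v)\le\sigma(v)$ for every $v\ne t$. The sweep takes
linear time. Its result is a flow whose value is maximum among all
preflows, and hence among all flows.

\end{document}
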